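\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SpG}{\mathrm{Sp}[G]}
\newcommand{\freeG}{\mbox{\rm free-$G$-spectra}}
\newcommand{\tors}[1]{\mbox{\rm tors-$#1$-mod}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Free rational $G$-spectra via de Rham chains.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact Lie group, $N$ its identity component and $W=G/N$.
We give a short proof of the theorem of Greenlees and Shipley that free
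rational $G$-spectra are Quillen equivalent to differential graded torsion
modules over $H^*(BN)[W]$. The equivalence is explicit: it takes chains on
the Borel construction, with polynomial differential forms as coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Rational cohomology theories on free $G$-spaces are represented by free
rational $G$-spectra, and the category of such theories is understood to be
the homotopy category of these spectra. There is an obvious algebraic
invariant with which to study it. If $N$ is the identity component of $G$,
the Borel homology $H_*(EG_+\sm_N X)$ has an action of $W=G/N$ and a
compatible action of $H^*(BN)$ by cap product. Greenlees and Shipley
\cite{GS2} proved that differential graded modules of this kind model the
entire homotopy theory.

One would like to prove this by passing from Borel homology to Borel chains.
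The obstacle is that singular cochains do not commute, so cocycles
representing the generators of $H^*(BN)$ do not give an action of that ring
on singular chains. The obstacle disappears if each simplex is allowed a
polynomial differential form as its coefficient. The cap product is then
just multiplication of forms. Moreover the resulting module is torsion,
because a simplex carries no forms above its dimension.

\subsection{Results}
Write $R=H^*(BN)$, where $BN=EG/N$. By Borel's theorem \cite{Borel},
$R=\Q[x_1,\ldots,x_r]$ with generators of positive even codegree. The group
$W$ acts on $EG/N$ and hence on $R$, and $R[W]$ denotes the twisted group
ring, in which $wa=w(a)w$. A module is \emph{torsion} if each of its elements
is killed by a power of $\fm=(x_1,\ldots,x_r)$. We reprove the following
result.

\begin{thm}[Greenlees--Shipley {\cite[1.1]{GS2}}]\label{thm:main}
For every compact Lie group $G$, the model category of free rational
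$G$-spectra is Quillen equivalent to that of differential graded torsion
$R[W]$-modules:
$$\freeG\simeq\tors{R[W]}.$$
Consequently there is an equivalence of triangulated categories
$$\Ho(\freeG)\simeq D(\tors{R[W]}).$$
\end{thm}

Our zig-zag consists of two Quillen pairs, and the first is only a change
from topological spaces to simplicial sets. Besides Borel's theorem and
standard facts about model categories and spectra, the proof uses the
polynomial de Rham theorem and the Koszul complex.

\subsection{Conventions}
Chains, homology and cohomology have coefficients in $\Q$. Differentials
lower degree, codegree $n$ means degree $-n$, and $M^\vee$ is the graded dual
of $M$. Actions are on the left unless we say otherwise, and `DG' stands for
`differential graded'.

We use the same stable model categories as \cite{GS2}. Thus $\freeG$ is the
category of modules over the rational sphere $\bS$ in orthogonal $G$-spectra
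\cite{MM}, with the stable fibrations as fibrations and the isomorphisms on
non-equivariant homotopy groups as weak equivalences. In the category
$\tors{R[W]}$ of DG torsion modules, the cofibrations are the monomorphisms
and the weak equivalences are the homology isomorphisms.

Graded maps in a homotopy category are written $[\cdot,\cdot]_*$. An object
$P$ is a \emph{compact generator} if $[P,\cdot]_*$ preserves sums and
vanishes only on zero objects.

\section{The proof}

\subsection{Organization of the paper}
Let $\SpG$ be the category of rational spectra of simplicial sets with an
action of the singular complex of $G$. Theorem \ref{thm:main} is the
composite of two Quillen equivalences
$$\freeG\stackrel{(1)}{\simeq}\SpG\stackrel{(2)}{\simeq}\tors{R[W]}.$$

Equivalence (1) is the singular complex functor, and is treated in Section
\ref{sec:spectra}.

Equivalence (2) is the Borel chain functor $F$. We represent $R$ by
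differential forms in Section \ref{sec:forms} and construct $F$ in Section
\ref{sec:chains}. Section \ref{sec:torsion} contains the algebra we need about
two torsion modules, $\Q W$ and $J=R[W]^\vee$. In Section \ref{sec:unit} we
find that $FG_+\simeq\Q W$ and $FW_+\simeq J$. The unit of the adjunction is
an equivalence at $W_+$ by inspection, and we deduce the same at $G_+$ from
the fact that $\Q W$ is finitely built from $J$.

In both cases we conclude by the usual test on a compact generator, recalled
in Appendix \ref{sec:generators}.

\subsection{Relationship to other results}
Greenlees and Shipley gave one proof for connected groups \cite{GS1} and
another in general \cite{GS2}. Both pass to cellular modules over a
commutative ring spectrum of cochains, replace that ring by a commutative DG
algebra using Shipley's theorems \cite{Shipley}, and compare cellular modules
with torsion modules. Both also use an Adams spectral sequence. Pol and
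Williamson \cite{PW} follow a parallel route for cofree spectra. Heard
\cite{Heard} gives an $\infty$-categorical proof in the connected case, based
on the unipotence theorem of Mathew, Naumann and Noel \cite{MNN}; it too goes
through the ring spectrum of cochains.

The functor used here lands in torsion modules from the start, and its values
can be computed directly. This removes the ring spectrum of cochains, its
translation into commutative algebra, the intermediate cellularizations and
the Adams spectral sequence. We also have no need of fixed point spectra or
the Wirthm\"uller isomorphism.

Several of the ideas are borrowed. The complex $\Phi$ of Section
\ref{sec:chains} is an unnormalized variant of Strickland's de Rham chains
\cite{Strickland}. Strickland also reports there that he and Schwede found a
direct Quillen functor from rational spectra to chain complexes, and suggests
that it should simplify the construction of algebraic models. The use of
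forms to obtain strict $H^*(BN)$-modules goes back to Cartan, and is central
in \cite{BL} and \cite{GKM}. Braunack-Mayer \cite{BM} models parametrized
spectra contravariantly by modules over Sullivan algebras, under finiteness
hypotheses. Section \ref{sec:forms} is the formality argument of
\cite[Section 7]{GS2}, applied to Sullivan's forms. The realization of $J$ by
$EG_+\sm W_+$, and the use of a Koszul resolution to reach the free cell,
occur in \cite[Sections 5 and 9]{GS2}; here that resolution is needed only in
algebra. For the Koszul complex as a test for torsion modules, see \cite{DG}.
What we add is the observation that de Rham chains on the Borel construction
already give the required Quillen equivalence. None of the results mentioned
in this subsection is assumed below.

\section{Spectra with a $G$-action}\label{sec:spectra}

Let $\Sp$ be the category of sequences of pointed simplicial sets $X(k)$ with
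structure maps $S^1\sm X(k)\lra X(k+1)$. We give it the rationalization of
the stable model structure of \cite{BF}. This is the left Bousfield
localization whose fibrant objects are the $\Omega$-spectra of Kan complexes
with rational homotopy groups. It is stable, simplicial and combinatorial. By
Serre's theorem
$$\pi_n(X)\otimes\Q\cong H_n(X):=\colim_k\widetilde H_{n+k}(X(k)),$$
so its weak equivalences are the homology isomorphisms.

In simplicial contexts we write $G$ and $N$ for the simplicial groups
$\Sing(G)$ and $\Sing(N)$. Their quotient is the constant group $W$. The
category $\SpG$ of $G$-objects in $\Sp$ has a combinatorial model structure
with fibrations and weak equivalences created in $\Sp$
\cite[A.3.3.2]{Lurie}. It is stable, since suspensions and loops are formed
in $\Sp$. Its cofibrations are generated by the maps $G_+\sm i$ with $i$ a
cofibration of $\Sp$, so they are levelwise injective. Omitting
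$\Sigma^\infty$ from the notation, we have $[G_+,X]_*=H_*(X)$ by adjunction.
In particular $G_+$ is a compact generator.

\begin{prop}\label{prop:one}
The functor $\Sing:\freeG\lra\SpG$ given by
$(\Sing\,X)(k)=\Sing(X(\bR^k))$ is the right adjoint of a Quillen equivalence.
\end{prop}

\begin{proof}
It is a composite of forgetful functors and the singular complex, each of
which has a left adjoint, so it has a left adjoint $L$. If we ignore the
$G$-action, it is the usual underlying spectrum functor, which preserves
stable fibrations and non-equivariant homotopy groups
(\cite[V.1, V.2]{MM}, \cite{MMSS}). It is therefore right Quillen for the
unlocalized structure on $\Sp$. It takes fibrant objects to $\Omega$-spectra
with rational homotopy groups, so it remains right Quillen after localization
\cite[3.1.6, 3.3.18]{Hirschhorn}. Hence $(L,\Sing)$ is a Quillen pair, and
$\Sing$ preserves all weak equivalences.

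We have $LG_+=\bS\sm G_+$, since both corepresent the set of points of
$X(0)$. This is a compact generator of $\Ho(\freeG)$, because it corepresents
non-equivariant homotopy. The unit at $G_+$ induces the rationalization map
$\pi_*(G_+)\lra\pi_*(G_+)\otimes\Q$, so it is a weak equivalence. Now apply
Lemma \ref{lem:generator}.
\end{proof}

\section{Forms on the classifying space}\label{sec:forms}

Let $E=\Sing(EG)$ and $B=E/N=\Sing(EG/N)$, so that $W$ acts on $B$ and
$H^*(B)=R$.

Let $\Omega_n$ be the commutative DG algebra of rational polynomial
differential forms on the simplex $\Delta^n$. It vanishes above codegree $n$.
As $n$ varies we obtain a simplicial DG algebra $\Omega_\bullet$, and
Sullivan's algebra $A(B)$ consists of the simplicial maps
$a:B\lra\Omega_\bullet$. The group $W$ acts on it by $(wa)(b)=a(w^{-1}b)$.
We use three classical facts \cite{Sullivan}, \cite[Sections 1--3]{BG}.
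\begin{itemize}
\item (Poincar\'e) The inclusion $\Q\lra\Omega_n$ is a homology isomorphism.
\item (Stokes) If $\omega\in\Omega_n$ has codegree $n-1$, then
$\int_{\Delta^n}d\omega=\sum_i(-1)^i\int_{\Delta^{n-1}}d_i\omega$.
\item (de Rham) Integration over simplices induces a natural ring isomorphism
$H^*(A(B))\cong H^*(B)$.
\end{itemize}

By Maschke's theorem, $\fm^2$ has a $W$-invariant graded complement $V$ in
$\fm$, and the surjection from closed forms to $R$ has a $W$-equivariant
linear section over $V$. Since $R$ is the symmetric algebra on $V$ and forms
of even codegree commute, the section extends to a $W$-equivariant ring map
$$R\lra A(B)$$
which takes each class to a closed form representing it. We fix this map, and
write $a(b)\in\Omega_n$ for the value of the image of $a\in R$ on an
$n$-simplex $b$.

\section{From spectra to modules}\label{sec:chains}

Let $X$ be a pointed simplicial $G$-set, and let $Y=E_+\sm_N X$ be the
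quotient of $E_+\sm X$ by the diagonal action of $N$. The group $W$ acts on
$Y$, and each simplex $y$ other than the basepoint has an image $\bar y$ in
$B$. Write $\widetilde\Q[Y_n]$ for the vector space on the $n$-simplices,
with the basepoint set to zero. Define
$$\Phi(X)=\bigoplus_{n\geq0}\widetilde\Q[Y_n]\otimes\Omega_n .$$
If $y\in Y_n$ and $\omega$ has codegree $p$, we give $y\otimes\omega$ degree
$n-p$. The differential and the actions of $a\in R$ and $w\in W$ are
\begin{gather*}
D(y\otimes\omega)=\sum_i(-1)^i\,d_iy\otimes d_i\omega
   +(-1)^n\,y\otimes d\omega,\\
a\cdot(y\otimes\omega)=y\otimes a(\bar y)\,\omega,\qquad
w\cdot(y\otimes\omega)=wy\otimes\omega .
\end{gather*}
The forms $a(\bar y)$ are closed, of even codegree, and compatible with faces
and degeneracies. Hence the action of $a$ commutes with $d$, with the
simplicial operators and with $D$. The equivariance of $R\lra A(B)$ gives the
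relation $wa=w(a)w$. Finally, $y\otimes\omega$ is killed by every $a$ of
codegree greater than $n$. Thus \emph{$\Phi(X)$ is a DG torsion
$R[W]$-module}.

The map $y\mapsto y\otimes1$ includes the ordinary reduced chains of $Y$ in
$\Phi(X)$. Filter both complexes by $n$. The Poincar\'e lemma gives a homology
isomorphism on each filtration quotient, hence on each finite stage, and hence
on the union. Therefore
$$H_*(\Phi(X))=\widetilde H_*(E_+\sm_N X).$$

To pass to spectra we use the usual prism operator
$$h:\Sigma\Phi(X)\lra\Phi(S^1\sm X),\qquad
h(y\otimes\omega)=\sum_{i=0}^n(-1)^i(\iota_i\sm s_iy)\otimes s_i\omega .$$
Here $\iota_i$ is the simplex of $S^1=\Delta^1/\partial\Delta^1$ given by the
monotone map $[n+1]\lra[1]$ with $i+1$ zeros. Both ends of the prism are at
the basepoint, so the prism identity reads $Dh+hD=0$. Since degeneracies
commute with the action, $h$ is a natural map of DG $R[W]$-modules. On
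ordinary chains it is the usual suspension map, so it is a homology
isomorphism. For $X$ in $\SpG$ we now use $h$ and the structure maps to define
$$FX=\colim_k\Sigma^{-k}\Phi(X(k)).$$
Then $H_*(FX)$ is the homology of the spectrum $E_+\sm_N X$. If $X$ is a
pointed simplicial $G$-set, the natural map $\Phi(X)\lra F(\Sigma^\infty X)$
is a homology isomorphism.

\begin{prop}\label{prop:F}
The functor $F:\SpG\lra\tors{R[W]}$ is left Quillen and preserves all weak
equivalences. If $H_*(X)$ is bounded below and $FX\simeq0$, then $X\simeq0$.
\end{prop}

\begin{proof}
Each step in the construction preserves colimits and monomorphisms. So $F$
preserves cofibrations, and it has a right adjoint because $\SpG$ is locally
presentable.

The skeleta of $B$ filter $E_+\sm_N X$, with quotients that are wedges of
copies of $S^p\sm X$. This gives the homotopy orbit spectral sequence
$$E^2_{p,q}=H_p(B)\otimes H_q(X)\Longrightarrow H_{p+q}(FX).$$
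The coefficients are untwisted since $N$ is connected. It converges for all
$X$, since the filtration starts at $p=0$ and is exhaustive. It follows that
$F$ preserves homology isomorphisms. It also follows that if $H_q(X)$ is the
lowest non-zero homology group of $X$, then $H_q(FX)\cong H_q(X)\neq0$.
\end{proof}

\section{Two torsion modules}\label{sec:torsion}

Every DG torsion module $T$ is cofibrant, and the usual chain cylinder is a
cylinder object for it. Thus $[T,M]_*=H_*\Hom_{R[W]}(T,M)$ when $M$ is
fibrant.

The two modules we need are $\Q W$, on which $\fm$ acts as zero, and
$J=R[W]^\vee$, with action $(sf)(t)=f(ts)$. The latter is torsion because it
is zero in negative degrees. Evaluation at $1$ gives
$\Hom_{R[W]}(T,J)=T^\vee$. Over a field, a chain map to $\Q$ extends along
any injective homology isomorphism. Hence $J$ is fibrant, and
\begin{equation}\label{eq:J}
[T,J]_*=H_*(T)^\vee .
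\end{equation}

\begin{lemma}\label{lem:build}
The module $\Q W$ lies in the triangulated subcategory generated by $J$.
\end{lemma}

\begin{proof}
Let $J_i$ be the dual of the right module
$R/(x_1,\ldots,x_i)\otimes_R R[W]$. Then $J_0=J$ and $J_r\cong\Q W$. The
$x_i$ form a regular sequence and $R[W]$ is free over $R$. Dualizing
multiplication by $x_i$ therefore gives exact sequences of torsion modules
$$0\lra J_i\lra J_{i-1}\lra\Sigma^{c_i}J_{i-1}\lra0,$$
where $c_i$ is the codegree of $x_i$.
\end{proof}

\begin{lemma}\label{lem:compact}
The module $\Q W$ is a compact generator of $D(\tors{R[W]})$.
\end{lemma}

\begin{proof}
Let $K=R\otimes\Lambda(e_1,\ldots,e_r)$ be the Koszul complex, with
$de_i=x_i$. We first show that for DG torsion modules $M$ there is a natural
isomorphism
\begin{equation}\label{eq:K}
[\Q W,M]_*\cong H_*\Hom_R(K,M).
\end{equation}
Put $M_0=M$, and let $M_i$ be the mapping fibre of multiplication by $x_i$ on
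$M_{i-1}$. These are DG torsion $R$-modules, and $M_r=\Hom_R(K,M)$. In
particular the right side of (\ref{eq:K}) is invariant under homology
isomorphisms, and we may assume that $M$ is fibrant.

Give each $x_i$ and $e_i$ weight 1, and let $K_{\geq s}$ be the DG submodule
of $K$ spanned by the monomials of weight at least $s$. The differential
preserves weight and $H_*(K)=\Q$ lies in weight 0, so $K_{\geq s}$ is acyclic
for $s\geq1$. Hence $T_s=R[W]\otimes_R(K/K_{\geq s})$ maps to $T_1=\Q W$ by a
homology isomorphism. It is finite dimensional, and so torsion. It follows
that each complex in the increasing sequence
$$\Hom_{R[W]}(T_s,M)=\Hom_R(K/K_{\geq s},M),\qquad s\geq1,$$
has homology $[\Q W,M]_*$, compatibly with the inclusions. Since $K$ is
finitely generated and $M$ is torsion, any map $K\lra M$ kills some $\fm^tK$,
and hence kills $K_{\geq t+r}$. The union of the sequence is therefore
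$\Hom_R(K,M)$, which proves (\ref{eq:K}).

The right side of (\ref{eq:K}) preserves sums, so $\Q W$ is compact. If $M_i$
is acyclic, then $x_i$ acts bijectively on the torsion module $H_*(M_{i-1})$,
so $M_{i-1}$ is acyclic. Thus $[\Q W,M]_*=0$ implies $H_*(M)=0$.
\end{proof}

\section{The unit of the adjunction}\label{sec:unit}

We begin by evaluating $F$ on the orbits $G$ and $W=G/N$.

\begin{lemma}\label{lem:values}
There are homology isomorphisms of DG $R[W]$-modules
$$\Q W\lra\Phi(G_+)\qquad\mbox{and}\qquad\Phi(W_+)\lra J.$$
\end{lemma}

\begin{proof}
The map $[e,g]\mapsto(g^{-1}e,gN)$ identifies $E\times_NG$ with $E\times W$,
where $W$ acts on the second factor. Choose a vertex $v$ of $E$. The elements
$(v,w)\otimes1$ are cycles killed by $\fm$, so they span a copy of $\Q W$ in
$\Phi(G_+)$. Its inclusion is a homology isomorphism since $E$ is
contractible.

Next, $E\times_NW=B\times W$ with the diagonal action of $W$. Define
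$\tau:\Phi(W_+)\lra\Q$ by
$$\tau\big((b,u)\otimes\omega\big)=(-1)^{n(n-1)/2}\int_{\Delta^n}\omega$$
when $b\in B_n$, $u=1$ and $\omega$ has codegree $n$, and by zero when
$u\neq1$ or $\omega$ has smaller codegree. Stokes' formula says that
$\tau D=0$. Thus $\tau$ corresponds to a map of DG modules
$\hat\tau:\Phi(W_+)\lra J$, given by $\hat\tau(z)(s)=\tau(sz)$. If $z$ is an
ordinary $n$-cycle of $B$, $a\in R$ has codegree $n$, and $u,w\in W$, then
$$\hat\tau\big((z,u)\otimes1\big)(aw)=
\begin{cases}
(-1)^{n(n-1)/2}\langle a,wz\rangle&\mbox{if }wu=1,\\
0&\mbox{otherwise.}
\end{cases}$$
Here $\langle\cdot,\cdot\rangle$ is the Kronecker pairing, because the form
chosen for $a$ represents $a$. This pairing is perfect, so $\hat\tau$ maps
$H_*(B\times\{u\})$ isomorphically onto the dual of the summand $Ru^{-1}$ of
$R[W]$. Summing over $u$ gives the result.
\end{proof}

\begin{prop}\label{prop:two}
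The functor $F:\SpG\lra\tors{R[W]}$ is the left adjoint of a Quillen
equivalence.
\end{prop}

\begin{proof}
We work in the homotopy categories, writing $U$ for the derived right adjoint
and $\eta_X:X\lra UFX$ for the unit. By Lemmas \ref{lem:values} and
\ref{lem:compact}, $FG_+\simeq\Q W$ is a compact generator. By Lemma
\ref{lem:generator} it remains to show that $\eta_{G_+}$ is an isomorphism.

First consider $\eta_{W_+}$. By adjunction, Lemma \ref{lem:values} and
(\ref{eq:J}), its effect on homology is
$$F:[G_+,W_+]_*\lra[FG_+,FW_+]_*\cong[\Q W,J]_*=(\Q W)^\vee .$$
The source is $H_*(W)$, with basis the maps $\rho_u:g\mapsto(gN)u$ for
$u\in W$. On Borel constructions, $\rho_u$ takes the component $E\times\{w\}$
to the component $B\times\{wu\}$. Its image in $(\Q W)^\vee$ is obtained by
composing with $\tau$, and so is the characteristic function of $u^{-1}$.
These functions form a basis. Hence $\eta_{W_+}$ is an isomorphism.

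Now consider the modules $M$ such that the counit $FUM\lra M$ is an
isomorphism and $H_*(UM)$ is bounded below. They form a triangulated
subcategory. It contains $J\simeq FW_+$, by the previous paragraph and the
triangle identity for the adjunction. By Lemma \ref{lem:build} it contains
$\Q W\simeq FG_+$. Thus $H_*(UFG_+)$ is bounded below, and the triangle
identity shows that $F\eta_{G_+}$ is an isomorphism. The cofibre $C$ of
$\eta_{G_+}$ therefore has homology bounded below and satisfies $FC\simeq0$.
By Proposition \ref{prop:F}, $C\simeq0$.
\end{proof}

Propositions \ref{prop:one} and \ref{prop:two} give the Quillen equivalence
in Theorem \ref{thm:main}. Derived functors of Quillen pairs between stable
model categories are exact, so the resulting equivalence of homotopy
categories is triangulated. This completes the proof. Since $\Sing$ and $F$
both preserve all weak equivalences, the equivalence is simply
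$X\mapsto F(\Sing\,X)$, with no fibrant or cofibrant replacement.

\appendix
\section{Compact generators}\label{sec:generators}

The following argument is standard in Morita theory; compare \cite{SS}.

\begin{lemma}\label{lem:generator}
Let $(F,U)$ be the derived adjunction of a Quillen pair between stable model
categories. Suppose that $P$ and $FP$ are compact generators, and that the
unit $P\lra UFP$ is an isomorphism. Then the pair is a Quillen equivalence.
\end{lemma}

\begin{proof}
Since $[P,UM]_*=[FP,M]_*$, the functor $U$ preserves sums and reflects
isomorphisms. The objects at which the unit is an isomorphism therefore form
a triangulated subcategory closed under sums. It contains the compact
generator $P$, so it is the whole category \cite[2.2.1]{SS}. By the triangle
identity, $U$ takes every counit map to an isomorphism. Hence the counit is
an isomorphism too.
\end{proof}

\begin{thebibliography}{99}

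\bibitem{BL} J.~Bernstein and V.~Lunts,
\emph{Equivariant sheaves and functors},
Lecture Notes in Math. 1578, Springer, 1994.

\bibitem{Borel} A.~Borel,
\emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces
homog\`enes de groupes de Lie compacts},
Ann. of Math. 57 (1953), 115--207.

\bibitem{BF} A.~K.~Bousfield and E.~M.~Friedlander,
\emph{Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets},
in Lecture Notes in Math. 658, Springer, 1978, 80--130.

\bibitem{BG} A.~K.~Bousfield and V.~K.~A.~M.~Gugenheim,
\emph{On PL de Rham theory and rational homotopy type},
Mem. Amer. Math. Soc. 8 (1976), no.~179.

\bibitem{BM} V.~Braunack-Mayer,
\emph{Strict algebraic models for rational parametrised spectra II},
arXiv:2011.06307.

\bibitem{DG} W.~G.~Dwyer and J.~P.~C.~Greenlees,
\emph{Complete modules and torsion modules},
Amer. J. Math. 124 (2002), 199--220.

\bibitem{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson,
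\emph{Equivariant cohomology, Koszul duality, and the localization theorem},
Invent. Math. 131 (1998), 25--83.

\bibitem{GS1} J.~P.~C.~Greenlees and B.~Shipley,
\emph{An algebraic model for free rational $G$-spectra for connected compact
Lie groups $G$}, Math. Z. 269 (2011), 373--400.

\bibitem{GS2} J.~P.~C.~Greenlees and B.~Shipley,
\emph{An algebraic model for free rational $G$-spectra},
Bull. London Math. Soc. 46 (2014), 133--142; arXiv:1101.4818.

\bibitem{Heard} D.~Heard,
\emph{Rational local systems and connected finite loop spaces},
arXiv:2008.05881.

\bibitem{Hirschhorn} P.~S.~Hirschhorn,
\emph{Model categories and their localizations},
Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{Lurie} J.~Lurie,
\emph{Higher topos theory},
Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem{MM} M.~A.~Mandell and J.~P.~May,
\emph{Equivariant orthogonal spectra and $S$-modules},
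Mem. Amer. Math. Soc. 159 (2002), no.~755.

\bibitem{MMSS} M.~A.~Mandell, J.~P.~May, S.~Schwede and B.~Shipley,
\emph{Model categories of diagram spectra},
Proc. London Math. Soc. 82 (2001), 441--512.

\bibitem{MNN} A.~Mathew, N.~Naumann and J.~Noel,
\emph{Nilpotence and descent in equivariant stable homotopy theory},
Adv. Math. 305 (2017), 994--1084.

\bibitem{PW} L.~Pol and J.~Williamson,
\emph{The Left Localization Principle, completions, and cofree $G$-spectra},
arXiv:1910.01410.

\bibitem{SS} S.~Schwede and B.~Shipley,
\emph{Stable model categories are categories of modules},
Topology 42 (2003), 103--153.

\bibitem{Shipley} B.~Shipley,
\emph{$H\mathbb{Z}$-algebra spectra are differential graded algebras},
Amer. J. Math. 129 (2007), 351--379.

\bibitem{Strickland} N.~P.~Strickland,
\emph{Chains on suspension spectra},
Algebr. Geom. Topol. 9 (2009), 1681--1725; arXiv:0810.1747.

\bibitem{Sullivan} D.~Sullivan,
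\emph{Infinitesimal computations in topology},
Publ. Math. IH\'ES 47 (1977), 269--331.

\end{thebibliography}
\end{document}
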